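\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\vs}{\varsigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\sdd}{\mathsf{d}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{\underline{#1}}\ }
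\DeclareMathOperator{\tr}{tr}

\title[Signed measures and the boundary-driven Heisenberg chain]{Continuous dual Hahn signed measures and the phase diagram of the boundary-driven Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We express the steady state correlations of the spin-$1/2$ Heisenberg chain, pumped at its two ends, as integrals against a signed measure built from continuous dual Hahn polynomials. This yields the phase diagram when the reservoir couplings and boundary fields are of the order of the inverse length. For opposite pumping directions, an explicit curve separates a ballistic phase from a phase with helical long-range order. The transition is continuous up to a tricritical point and discontinuous beyond it. This proves and locates a transition observed numerically by Landi and Karevski. At fixed coupling we prove a large deviation principle for the magnetization profile, with a rate function of Derrida--Lebowitz--Speer type.
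\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Preface}
The Heisenberg spin chain with a reservoir at each end is a basic solvable model of an interacting quantum system kept far from equilibrium. Its steady state was found in matrix product form by T.~Prosen \cite{P}. The solution was extended to reservoirs polarized in arbitrary directions by D.~Karevski, V.~Popkov and G.~Sch\"utz \cite{KPS}, and to boundary magnetic fields by G.~Landi and D.~Karevski \cite{LK}. See \cite{Prev} for a review.

The behavior of a long chain of $n$ spins has been described in two limits. When the coupling $g$ to the reservoirs is much smaller than $1/n$, perturbation theory gives a ballistic current, proportional to $g$ and independent of $n$ \cite{Pw,PKS}. When $g$ is much larger than $1/n$, continuum approximations give currents of order $n^{-2}$, harmonic profiles and long-range correlations \cite{P,PKS,BP}. The passage between these limits has been explored numerically. In \cite{PKS} the profile was seen to stay harmonic, with an undetermined amplitude and wave number. In \cite{LK} the current of finite chains, as a function of the boundary field, was found to have a ballistic plateau that ends abruptly, and this was interpreted as a phase transition. We are not aware of a proof that such a transition exists, or of an exact formula for its location. Nor have we found an analogue, for this chain, of the large deviation functional of Derrida, Lebowitz and Speer \cite{DLS}; see \cite{MS} for a numerical study of large deviations of the magnetization.

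In this paper we settle both questions. The method comes from the work of Y.~Wang, J.~Weso\l owski and Z.~Yang \cite{WWY} on the open asymmetric simple exclusion process (ASEP), which builds on \cite{BW}. Their idea is to keep an orthogonal polynomial representation of the matrix product when the underlying measure is no longer positive, and to recover asymptotics by isolating a dominant part and bounding the rest in total variation. We find that the transfer matrix of the Heisenberg chain is the Jacobi matrix of continuous dual Hahn polynomials, a degeneration of the Askey--Wilson family that also appears for the open KPZ equation \cite{CK}. Boundary fields move a parameter out of the classical range and create up to order $n$ atoms. A twist between the reservoirs makes the measure signed. The phase transition is a competition between a corner of the density and a saddle point.

\subsection{Backgrounds}
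Let $n\geq2$, and let $\sigma_j$ be the vector of Pauli matrices at site $j$ of $(\CC^2)^{\otimes n}$. Fix unit vectors $u,v\in\RR^3$ at an angle $\theta\in(0,\pi]$. We write $|u\rangle$ for a unit vector of $\CC^2$ with $(\sigma\cdot u)|u\rangle=|u\rangle$. The operators $K_1=|u\rangle\langle-u|$ and $K_n=|v\rangle\langle -v|$ act on the sites $1$ and $n$. For $g>0$ and $h\in\RR$, the density matrix evolves by the Lindblad equation
\begin{equation}\label{eq:lindblad}
\dot\rho=-\ii[H,\rho]+4g\sum_{j\in\{1,n\}}\Big(K_j\rho K_j^*-\tfrac12\{K_j^*K_j,\rho\}\Big),
\qquad H=\sum_{j=1}^{n-1}\sigma_j\cdot\sigma_{j+1}+h(\sigma_1\cdot u+\sigma_n\cdot v).
\end{equation}
Our $g$ is the $\Gamma$ of \cite{PKS}, and half the $\ep$ of \cite{P}. There is a unique steady state $\rho_n$ (Proposition \ref{prop:MPA}), and we put $\langle O\rangle=\tr(\rho_nO)$. The current of the $u$-component of the spin is
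\begin{equation}\label{eq:J}
J_n=2\langle(\sigma_j\times\sigma_{j+1})\cdot u\rangle=4g\,(1-\langle\sigma_1\cdot u\rangle).
\end{equation}
The second expression, which shows that $J_n$ does not depend on $j$, follows from stationarity of $\langle\sigma_l\cdot u\rangle$ for $l\le j$.

We use the parameters
\begin{equation}\label{eq:s}
s=\vs+\ii\kappa:=\frac{\ii}{g-\ii h}=\frac{-h+\ii g}{g^2+h^2},\qquad a:=-\frac12-2\vs,\qquad z:=\cot^2\frac\theta2 .
\end{equation}
Note that $\kappa=g|s|^2>0$. We let $n\to\infty$ with $\theta$ fixed, in one of two regimes:
\begin{itemize}
\item[(W)] (weak coupling) $g=\gamma/n$ and $h=\eta/n$, with $\gamma>0$ and $\eta\in\RR$ fixed;
\item[(F)] (fixed coupling) $g$ and $h$ are fixed.
\end{itemize}
In both regimes we write $c+\ii k=\lim s/n$. Thus $c+\ii k=(-\eta+\ii\gamma)/(\gamma^2+\eta^2)$ in (W), and $c=k=0$ in (F).

\subsection{Main results}
Define
\[
\lambda(x)=x^2+a^2-2|s|^2,\qquad w(x)=\frac{(a-\ii x)\big((\frac12-\ii x)^2+4\kappa^2\big)}{2\ii x},\qquad
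(\VV P)(x)=w(x)P(x+\ii)+w(-x)P(x-\ii).
\]
The operator $\VV$ maps even polynomials to even polynomials. Our first theorem is exact and holds for all parameters.

\begin{theorem}\label{thm:rep}
There is a finite signed measure $\pi_\theta$ of total mass $1$, depending only on $s$ and $\theta$ and given in Definition \ref{def:pi}, with the following properties. The numbers $Z_n:=\int\lambda^n\,\dd\pi_\theta$ are positive and $J_n=8\kappa Z_{n-1}/Z_n$. For $B\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:rep1}
\Big\langle\prod_{j\in B}\sigma_j\cdot u\Big\rangle=\frac1{Z_n}\int (O_n\cdots O_11)\,\dd\pi_\theta ,
\end{equation}
where $O_j=\VV$ for $j\in B$, and $O_j$ is multiplication by $\lambda$ otherwise. For $1\le j<j+d\le n$,
\begin{equation}\label{eq:rep2}
\langle\sigma_j\cdot\sigma_{j+d}\rangle=\frac1{Z_n}\int\lambda^{n-d-1}Q_d\,\dd\pi_\theta,\qquad
Q_d:=\VV\big((x^2+\tfrac14+\vs\lambda)\lambda^{d-1}\big)-\vs\lambda\,\VV(\lambda^{d-1}).
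\end{equation}
\end{theorem}

The asymptotics are governed by a function of one variable. For $X\geq2k$ let $\ell(X)=X^2+2c^2-2k^2$ and
\begin{equation}\label{eq:Psi}
\Psi(X)=\log\ell(X)-2\int_{2k}^XA(y)\,\dd y,\qquad
A(y)=\arg(-2c+\ii y)-\arcsin\Big(1\wedge\frac{y\cos(\theta/2)}{\sqrt{y^2-4k^2}}\Big),
\end{equation}
where $\arg$ takes values in $(0,\pi)$. Let $X_*$ be the largest maximizer of $\Psi$, and set
\begin{equation}\label{eq:iota}
\iota=\frac{2(c^2+k^2)}{\ell(X_*)}\in[0,1],\qquad\omega=\frac{2X_*}{\ell(X_*)},\qquad
m(t)=(1-\iota)\Big(\cos\omega t+\frac{2c}{X_*}\sin\omega t\Big).
\end{equation}

\begin{theorem}\label{thm:limit}
Consider regime \textup{(F)}, or regime \textup{(W)} with $\theta=\pi$ or $\eta\geq0$. Then $n^2Z_{n-1}/Z_n\to1/\ell(X_*)$, and in particular $J_n/(4g)\to\iota$. Uniformly over sets $B$ of bounded size and over $j\neq l$,
\[
\Big\langle\prod_{j\in B}\sigma_j\cdot u\Big\rangle=\prod_{j\in B}m(j/n)+o(1),\qquad
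\langle\sigma_j\cdot\sigma_l\rangle=(1-\iota^2)\cos\frac{\omega(j-l)}n+o(1).
\]
\end{theorem}

\begin{remark}
In regime (F) we have $A\equiv\theta/2$, $X_*=2/\theta$, $\iota=0$ and $\omega=\theta$. Hence $J_n\sim2\kappa\theta^2/n^2$ and $m(t)=\cos\theta t$, as predicted in \cite{P,PKS} for $h=0$.
\end{remark}

By Theorem \ref{thm:limit}, $\sqrt{1-\iota^2}$ is the amplitude of a spin helix with wave number $\omega$. We call $\{\iota=1\}$ the \emph{ballistic phase}. There $J_n\sim4g$, and the profile and correlations above vanish. We call $\{\iota<1\}$ the \emph{helical phase}. The next theorem is our main result; see Figure \ref{fig}.

\begin{theorem}\label{thm:phase}
Consider regime \textup{(W)} with $\theta=\pi$. Write $\eta+\ii\gamma=\mu e^{\ii\alpha}$ with $\mu>0$ and $\alpha\in(0,\pi)$, and let
\begin{equation}\label{eq:mustar}
\mu_*(\alpha)=\inf_{Y>\sin\alpha}\ \frac{4\int_{\sin\alpha}^Y\arg(\cos\alpha+\ii y)\,\dd y}{\log(2Y^2+\cos2\alpha)} .
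\end{equation}
Then $\iota=1$ for $\mu<\mu_*(\alpha)$ and $\iota<1$ for $\mu>\mu_*(\alpha)$. The equation $\alpha(\cot\alpha-3\tan\alpha)=1$ has a unique root $\alpha_T\approx2.568$ in $(\pi/2,\pi)$, and the following holds.
\begin{enumerate}
\item If $\alpha\leq\alpha_T$, then $\mu_*=\alpha/\sin\alpha$, so this part of the phase boundary is the curve $\eta=\gamma\cot\gamma$, $0<\gamma\le\alpha_T$. The transition is continuous. As $\mu\downarrow\mu_*$, we have $1-\iota\asymp\mu-\mu_*$ if $\alpha<\alpha_T$, and $1-\iota\asymp(\mu-\mu_*)^{1/2}$ if $\alpha=\alpha_T$.
\item If $\alpha>\alpha_T$, then $\mu_*<\alpha/\sin\alpha$ and the transition is discontinuous: $\sup_{\mu\geq\mu_*}\iota<1$.
\item If $\eta=0$, then $\iota=1\wedge\frac12\big(\sqrt{1+2\pi^2/\gamma^2}-1\big)$, and the transition is at $\gamma=\pi/2$.
\end{enumerate}
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=0.7,yscale=0.95]
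\draw[->] (-10,0)--(2.5,0) node[right]{$\eta$};
\draw[->] (0,0)--(0,3.4) node[above]{$\gamma$};
\draw[thick] plot[smooth] coordinates {(1,0)(0.915,0.5)(0.642,1)(0,1.571)(-0.915,2)(-2.055,2.3)(-2.96,2.45)(-3.976,2.568)};
\draw[thick,dashed] plot[smooth] coordinates {(-3.976,2.568)(-5.29,2.50)(-6.67,2.00)(-7.90,1.13)(-8.87,0)};
\node at (-3.976,2.568){$\bullet$};
\node[above] at (-3.976,2.6){\small tricritical point};
\node at (-3.8,1.1){ballistic};
\node at (-8.6,2.6){helical};
\node[below] at (1,0){\scriptsize$1$};
\node[below] at (-8.87,0){\scriptsize$\approx-8.87$};
\node[right] at (0,1.7){\scriptsize$\pi/2$};
\end{tikzpicture}
\caption{The phase diagram for $\theta=\pi$. The transition is continuous on the solid curve and discontinuous on the dashed curve, which is drawn from \eqref{eq:mustar}.}\label{fig}
\end{figure}

\begin{remark}
For $\theta=\pi$ the steady state is invariant under rotations about $u$. Reflection symmetry gives $m(1/2)=0$. In the helical phase, the transverse components of macroscopically distant spins near the middle of the chain therefore stay correlated, although their means vanish. The order parameter $\sqrt{1-\iota^2}$ vanishes with exponent $1/2$ on the solid curve and $1/4$ at the tricritical point.
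\end{remark}

A twist breaks the rotation symmetry and removes the continuous transition for $\eta\geq0$.

\begin{theorem}\label{thm:twist}
Consider regime \textup{(W)} with $\theta<\pi$ and $\eta\geq0$. Then $0<\iota<1$, and $\iota,\omega$ are real analytic in $(\gamma,\eta,\theta)$. For $\eta=0$, the pair $(\iota,\omega)$ is the unique solution in $(0,1)\times(0,\pi)$ of
\begin{equation}\label{eq:twist}
\omega^2=2\gamma^2\iota(1+\iota),\qquad(1-\iota)\cos^2\frac\omega2=(1+\iota)\cos^2\frac\theta2 .
\end{equation}
\end{theorem}

\begin{remark}
As $\gamma\to0$, \eqref{eq:twist} gives $4\iota\to8\sin^2(\theta/2)/(3+\cos\theta)$, the small coupling formula of \cite{PKS}. As $\theta\to0$ it gives $\lim_n nJ_n\sim2\gamma\theta^2/(4+\gamma^2)$. This is largest at $\gamma=2$, with value $\theta^2/2$, and both numbers were observed numerically in \cite{PKS}. We do not treat regime (W) with both $\theta<\pi$ and $\eta<0$, where the oscillating part of $\pi_\theta$ can dominate in total variation.
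\end{remark}

Finally, measure the commuting observables $\tau_j=(1+\sigma_j\cdot u)/2$ in the state $\rho_n$, and put $\varrho_n(t)=\tau_{\lceil nt\rceil}$. This is a random element of the compact space $\mathcal P$ of measurable functions $\varrho:[0,1]\to[0,1]$, with the topology of uniform convergence of primitives.

\begin{theorem}\label{thm:LDP}
In regime \textup{(F)}, $\varrho_n$ satisfies a large deviation principle on $\mathcal P$ with speed $n$ and rate function
\begin{equation}\label{eq:I}
I(\varrho)=\sup_\vartheta\int_0^1\Big[\varrho\log\frac{\varrho}{\cos^2(\vartheta/2)}+(1-\varrho)\log\frac{1-\varrho}{\sin^2(\vartheta/2)}+2\log\frac{\vartheta'}\theta\Big]\dd t .
\end{equation}
The supremum is over $C^1$ functions $\vartheta:[0,1]\to(0,\theta)$ with $\vartheta'>0$.
\end{theorem}

\begin{remark}
The functional of \cite{DLS} for the symmetric exclusion process has the same form. It has a monotone auxiliary density $F$ in place of $\cos^2(\vartheta/2)$, and the last term is $\log(F'/(F(1)-F(0)))$. Here the auxiliary function is an angle on the Bloch sphere, and the logarithm carries a factor $2$. The rate function does not depend on $g$ or $h$.
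\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:poly} introduces the polynomials and the signed measure. Theorem \ref{thm:rep} is proved in Section \ref{sec:rep}. Theorem \ref{thm:limit} is proved in Section \ref{sec:limit}, using the total variation bounds of Appendix \ref{sec:TV}. Section \ref{sec:phase} analyzes $\Psi$ and proves Theorems \ref{thm:phase} and \ref{thm:twist}. Section \ref{sec:LDP} proves Theorem \ref{thm:LDP}. Throughout, $C$ and $\ep$ denote positive constants that do not depend on $n$ or $x$.

\section{Continuous dual Hahn polynomials and signed measures}\label{sec:poly}
\subsection{Continuous dual Hahn polynomials}
Define even polynomials $p_r(x)$ by $p_0=1$ and
\begin{equation}\label{eq:rec}
\lambda(x)p_r=|r-2s|^2p_{r+1}+2|r-s|^2p_r+r^2p_{r-1},\qquad r\ge0.
\end{equation}
This is the recurrence in \cite[Section 9.3]{KLS} for the parameters $(a,\frac12-2\ii\kappa,\frac12+2\ii\kappa)$, whose pairwise sums are $-2s$, $-2\bar s$ and $1$. Thus $p_r=(-1)^r\,{}_3F_2(-r,a+\ii x,a-\ii x;-2s,-2\bar s;1)$. The difference equation given there reads $\mathcal Np_r=rp_r$, where
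\[
(\mathcal NP)(x)=\frac{w(x)}{2\ii x-1}\big(P(x+\ii)-P(x)\big)+\frac{w(-x)}{-2\ii x-1}\big(P(x-\ii)-P(x)\big).
\]
Since $\lambda(x\pm\ii)-\lambda(x)=\pm2\ii x-1$, we have $\VV=\mathcal N\lambda-\lambda\mathcal N$. Together with \eqref{eq:rec}, this proves the following.

\begin{lemma}\label{lem:intertwine}
Define operators on polynomials in $z$ by
\begin{equation}\label{eq:TV}
Tz^r=|r-2s|^2z^{r+1}+2|r-s|^2z^r+r^2z^{r-1},\qquad Vz^r=|r-2s|^2z^{r+1}-r^2z^{r-1}.
\end{equation}
The linear map $z^r\mapsto p_r$ carries $T$ to multiplication by $\lambda$, and $V$ to $\VV$.
\end{lemma}

\subsection{Orthogonality}
Let $\nu$ be the measure with density
\begin{equation}\label{eq:nu}
\nu(x)=\Big|\frac{\Gamma(a+\ii x)}{\Gamma(-2s)}\Big|^2\frac{x\sinh2\pi x}{\cosh\pi(x+2\kappa)\cosh\pi(x-2\kappa)},\qquad x>0,
\end{equation}
and with an atom at $\ii(a+j)$ for each integer $0\le j<-a$, of mass
\begin{equation}\label{eq:atoms}
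\nu_j=\frac{2|a+j|\,|\Gamma(1+2s)|^2}{j!\,\Gamma(1-2a-j)}.
\end{equation}
For fixed $s$, Stirling's formula gives $\nu(x)\sim Cx^{2a}e^{-\pi x}$ as $x\to\infty$.

\begin{lemma}\label{lem:orth}
We have $\int p_rp_{r'}\,\dd\nu=\delta_{rr'}/b_r$, where $b_r=\prod_{j<r}|j-2s|^2/(j+1)^2$. Consequently $\int P\,\VV\tilde P\,\dd\nu=-\int\tilde P\,\VV P\,\dd\nu$ for even polynomials $P,\tilde P$.
\end{lemma}
\begin{proof}
For $a>0$ this is the orthogonality relation of \cite[Section 9.3]{KLS}, with the Gamma factors simplified by the reflection formula. Fix $\kappa$. Write the integral as half the integral over $\RR$ of a meromorphic function, using $|\Gamma(a+\ii x)|^2=\Gamma(a+\ii x)\Gamma(a-\ii x)$ and $|\Gamma(-2s)|^2=\Gamma(a+\frac12+2\ii\kappa)\Gamma(a+\frac12-2\ii\kappa)$.

Now continue the identity in $a$ along the strip $0<\operatorname{Im}a<\kappa$. The poles $\pm\ii(a+j)$ meet neither each other nor the poles on the lines $\operatorname{Re}x=\pm2\kappa$, so the contour is never pinched. A pair of poles that has crossed $\RR$ contributes $p_rp_{r'}$, evaluated at $\ii(a+j)$, times a residue. For real $a$ this residue equals
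\[
\frac{(-1)^j\,\Gamma(2a+j)}{j!}\cdot\frac{-2\pi(a+j)\sin2\pi a}{|\Gamma(-2s)\sin2\pi s|^2}=\nu_j .
\]
This proves the relation for real $a$ with $2a\notin\mathbb Z$. The other values follow by dominated convergence, since $x\sinh2\pi x$ has a double zero at $0$.

Finally, $\mathcal N$ and $\lambda$ are symmetric in $L^2(\nu)$ on even polynomials, so their commutator is antisymmetric.
\end{proof}

\subsection{Continuous dual Hahn signed measures}
For $x^2\in\RR$, let $\varphi_x$ be the solution on $[0,\pi)$ of
\begin{equation}\label{eq:ode}
\varphi''+\varphi'\cot\beta=q\varphi,\qquad q(\beta)=x^2+\tfrac14-\frac{4\kappa^2}{\cos^2(\beta/2)},\qquad\varphi(0)=1,\quad\varphi'(0)=0.
\end{equation}
This is a Jacobi function. The link between such functions and continuous dual Hahn polynomials goes back to \cite{Ko}.

\begin{definition}\label{def:pi}
We set $\pi_\theta(\dd x)=\mathfrak s\,\varphi_x(\pi-\theta)\,\nu(\dd x)$, where $\mathfrak s=(\sin\frac\theta2)^{-4\vs}$.
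\end{definition}

For $\theta=\pi$ this is the probability measure $\nu$. For $\theta<\pi$ it is signed in general, because $\varphi_x$ oscillates where $q<0$. By Lemma \ref{lem:ode}, its density is at most a power of $x$ times $e^{-\theta x}$ for large $x$.

\begin{proposition}\label{prop:moments}
For all $r\geq0$ and $\theta\in(0,\pi]$, we have $\int p_r\,\dd\pi_\theta=z^r$. In particular $\pi_\theta$ has total mass $1$.
\end{proposition}
\begin{proof}
Put $\beta=\pi-\theta$, so that $z=\tan^2(\beta/2)$ and $\mathfrak s=(1+z)^{2\vs}$. By \eqref{eq:TV},
\[
T=\frac{(1+z)^2}z(z\partial_z)^2-4\vs(1+z)z\partial_z+2|s|^2(1+2z).
\]
Conjugating, and using $z\partial_z=\frac12\sin\beta\,\partial_\beta$, we get
\[
(1+z)^{-2\vs}\,T\,(1+z)^{2\vs}=\partial_\beta^2+\cot\beta\,\partial_\beta+\frac{4\kappa^2}{\cos^2(\beta/2)}+a^2-2|s|^2-\frac14 .
\]
So $\mathfrak s\varphi_x$ is the eigenfunction of $T$ with eigenvalue $\lambda(x)$ that is holomorphic in $|z|<1$ and equals $1$ at $z=0$. Comparing the recurrence for its Taylor coefficients with \eqref{eq:rec} gives $\mathfrak s\varphi_x=\sum_rb_rp_r(x)z^r$. Since $b_r$ grows at most polynomially, the series converges in $L^2(\nu)$ for $0\le z<1$. Lemma \ref{lem:orth} now proves the claim for $\theta>\pi/2$.

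Both sides are real analytic in $\beta\in(0,\pi)$. Indeed, Gronwall's inequality on vertical segments extends the bound of Lemma \ref{lem:ode} to nearby complex $\beta$, at the cost of a factor $C(1+|x|)e^{C(1+|x|)|\operatorname{Im}\beta|}$. Hence $\int p_r\varphi_x(\beta)\,\dd\nu$ converges uniformly in a complex neighborhood of each point of $(0,\pi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:rep}}\label{sec:rep}
\subsection{Matrix product representation}
We recall the solution of \cite{P,KPS,LK}, written with differential operators. We include a proof to fix the conventions. Use the basis $e_1=|-u\rangle$, $e_2=|u\rangle$ of $\CC^2$, with coordinates $\xi=(\xi_1,\xi_2)$ and holomorphic derivatives $\partial_1,\partial_2$. Let
\[
L_{\sa\sbb}=\xi_\sa\partial_\sbb-s\delta_{\sa\sbb},\qquad f(\xi)=\xi_1^{2s},\qquad S_n=\big(L^{(n)}\cdots L^{(1)}f\big)(|v\rangle),
\]
where $L^{(j)}$ is the matrix $L$ acting on site $j$. Since $\theta>0$, a branch of $f$ is defined near $|v\rangle$. The matrix $L$ has the same form in every orthonormal basis and preserves the degree of homogeneity.

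\begin{proposition}\label{prop:MPA}
The unique steady state of \eqref{eq:lindblad} is $\rho_n=S_nS_n^*/\tr(S_nS_n^*)$.
\end{proposition}
\begin{proof}
We have $\sigma_j\cdot\sigma_{j+1}=2\Pi_j-1$, where $\Pi_j$ exchanges the two sites. The relation $[L_{\scc\sbb},L_{\sa\sdd}]=\delta_{\sa\sbb}L_{\scc\sdd}-\delta_{\scc\sdd}L_{\sa\sbb}$ says that $[\Pi_j,L^{(j+1)}L^{(j)}]=L^{(j)}-L^{(j+1)}$. By telescoping,
\[
\Big[\sum_j\sigma_j\cdot\sigma_{j+1},S_n\Big]=2(S_{n-1}\otimes1-1\otimes S_{n-1}).
\]
Write operators as block matrices over site $n$, in the basis $|v\rangle,|-v\rangle$, and let $\sX=S_{n-1}$. Homogeneity gives $S_n=\left(\begin{smallmatrix}s\sX&\sY\\0&-s\sX\end{smallmatrix}\right)$ for some $\sY$. The term $2S_{n-1}\otimes1$ contributes to $-\ii[H,S_nS_n^*]$ the amount
\[
-2\ii\big((\sX\otimes1)S_n^*-S_n(\sX\otimes1)^*\big)=\begin{pmatrix}-4\kappa\sX\sX^*&2\ii\sY\sX^*\\-2\ii\sX\sY^*&4\kappa\sX\sX^*\end{pmatrix}.
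\]
The reservoir and the field at site $n$ contribute
\[
\begin{pmatrix}4g|s|^2\sX\sX^*&2(g+\ii h)\bar s\,\sY\sX^*\\2(g-\ii h)s\,\sX\sY^*&-4g|s|^2\sX\sX^*\end{pmatrix}.
\]
These cancel by \eqref{eq:s}. Over site $1$, in the basis $|u\rangle,|-u\rangle$, the action of $L$ on $f$ gives $S_n=\left(\begin{smallmatrix}-s\sX&\sY'\\0&s\sX\end{smallmatrix}\right)$. The same computation cancels the term $-2\cdot1\otimes S_{n-1}$. So $S_nS_n^*$ is stationary. It is nonzero by \eqref{eq:trace} below.

Two distinct steady states would yield two with orthogonal supports, namely the normalized positive and negative parts of their difference. The support of a steady state is invariant under $K_1$ and under $\mathcal K=-\ii H-2g(K_1^*K_1+K_n^*K_n)$. Suppose that it contains a nonzero vector $|u\rangle^{\otimes j}\otimes\psi$ with $0\le j<n$. Then it contains
\[
K_1\mathcal K^j(|u\rangle^{\otimes j}\otimes\psi)=(-2\ii)^j|u\rangle^{\otimes(j+1)}\otimes\langle-u|\psi\rangle,
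\]
because only the product $\Pi_1\cdots\Pi_j$ can bring a reversed spin to site $1$ in $j$ steps. If this vector vanishes, then $\psi$ itself begins with $|u\rangle$. By induction every such support contains $|u\rangle^{\otimes n}$, which proves uniqueness.
\end{proof}

\subsection{Longitudinal correlations}
Put $\LL_{\sa\scc}=\sum_\sbb L_{\sa\sbb}\bar L_{\scc\sbb}$, where $\bar L$ is the complex conjugate of $L$ and acts on $\bar\xi$. Then $S_nS_n^*=(\LL^{(n)}\cdots\LL^{(1)}|f|^2)(|v\rangle)$. On the functions $f_r=\xi_1^{2s-r}\xi_2^r$ we have
\[
L_{11}f_r=(s-r)f_r,\quad L_{12}f_r=rf_{r-1},\quad L_{21}f_r=(2s-r)f_{r+1},\quad L_{22}f_r=(r-s)f_r .
\]
Identify $|f_r|^2=|f|^2|\xi_2/\xi_1|^{2r}$ with $z^r$. This agrees with \eqref{eq:s}, since $|\xi_2/\xi_1|^2=\cot^2(\theta/2)$ at $|v\rangle$. We obtain
\begin{equation}\label{eq:LL}
\LL_{11}z^r=|r-s|^2z^r+r^2z^{r-1},\qquad\LL_{22}z^r=|r-2s|^2z^{r+1}+|r-s|^2z^r .
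\end{equation}
So $\tr\LL=T$ and $\tr((\sigma\cdot u)\LL)=\LL_{22}-\LL_{11}=V$. By Lemma \ref{lem:intertwine} and Proposition \ref{prop:moments},
\begin{equation}\label{eq:trace}
\frac{\tr(S_nS_n^*)}{|f(|v\rangle)|^2}=(T^n1)(z)=Z_n\geq(2|s|^2)^n>0,
\end{equation}
and \eqref{eq:rep1} follows in the same way. Since $(T-V)1=2|s|^2$, formula \eqref{eq:J} gives $J_n=8g|s|^2Z_{n-1}/Z_n=8\kappa Z_{n-1}/Z_n$.

\subsection{Scalar correlations}
We work with locally defined smooth functions $F$ satisfying $\xi\cdot\partial F=2sF$ and $\bar\xi\cdot\bar\partial F=2\bar sF$. Superscripts $\sa,\sbb,\scc\in\{1,2,3\}$ denote components, with the Pauli matrices taken in the basis $e_1,e_2$. On such functions $L$ is traceless. Hence $L=\sigma\cdot\Lambda$, where $\Lambda^\sa=\frac12(\sigma^\sa\xi)\cdot\partial$ satisfies $\Lambda\times\Lambda=-\ii\Lambda$ and $\Lambda\cdot\Lambda=s(s+1)$. It follows that
\[
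T=2\Lambda\cdot\bar\Lambda,\qquad \mathbf V:=\tr(\sigma\LL)=2\ii\,\Lambda\times\bar\Lambda,\qquad \mathbf V^3=-V.
\]
Let $\mathbf R=2\ii(\Lambda-\bar\Lambda)$ be the generator of rotations, and let $\mathbf W=T^{d-1}\mathbf V$. We have to compute the operator $\mathcal Q=\mathbf V\cdot\mathbf W$.

The difference $T-\frac14\mathbf R\cdot\mathbf R$ is a scalar, so $T$ commutes with $\mathbf R$. Both $\Lambda\cdot(\Lambda\times\bar\Lambda)$ and $\bar\Lambda\cdot(\Lambda\times\bar\Lambda)$ equal $-\ii\Lambda\cdot\bar\Lambda$, so $\mathbf R\cdot\mathbf W=0$. From $[\mathbf R^\sa,\mathbf W^\sbb]=2\sum_\scc\epsilon_{\sa\sbb\scc}\mathbf W^\scc$ we get
\[
\mathbf R^2\mathbf W^1-\mathbf R^1\mathbf W^2=[T,\mathbf W^3]-2\mathbf W^3 .
\]
When the result is evaluated at $\xi=e_1$, the operators $\Lambda^3$ and $\bar\Lambda^3$ act as $s$ and $\bar s$. At that point, therefore,
\[
\mathbf V^1=\kappa\mathbf R^1+\vs\mathbf R^2,\qquad\mathbf V^2=\kappa\mathbf R^2-\vs\mathbf R^1,\qquad\mathbf V^3=T-2|s|^2,\qquad\mathbf R^3=-4\kappa .
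\]
Combining these identities,
\[
(\mathcal QF)(e_1)=\big((T-2|s|^2+4\kappa^2-2\vs)\mathbf W^3F+\vs[T,\mathbf W^3]F\big)(e_1).
\]
Take $F=|f_r|^2$. Evaluation at $e_1$ means $z=0$, which corresponds to integration against $\nu$. Also $\lambda-2|s|^2+4\kappa^2-2\vs=x^2+\frac14$. By the antisymmetry in Lemma \ref{lem:orth},
\[
(\mathcal Q|f_r|^2)(e_1)=-\int\Big((x^2+\tfrac14+\vs\lambda)\lambda^{d-1}\,\VV p_r-\vs\lambda^{d-1}\VV(\lambda p_r)\Big)\dd\nu=\int Q_d\,p_r\,\dd\nu .
\]
Write $Q_d=\tilde Q(\lambda)$ with a polynomial $\tilde Q$. We have shown that $\mathcal QF$ and $\tilde Q(T)F$ agree at $e_1$ for $F=|f_r|^2$. For $F=f_r\bar f_{r'}$ with $r\neq r'$, both vanish at $e_1$, because both operators commute with $\xi_2\mapsto e^{\ii t}\xi_2$. These functions span all jets at $e_1$, and both operators are $U(2)$-invariant. Hence $\mathcal Q=\tilde Q(T)$.

Now $\tr(S_nS_n^*\,\sigma_j\cdot\sigma_{j+d})=(T^{n-j-d}\mathcal QT^{j-1}|f|^2)(|v\rangle)$, which gives \eqref{eq:rep2}. This completes the proof of Theorem \ref{thm:rep}.

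\section{Current and correlations: Proof of Theorem \ref{thm:limit}}\label{sec:limit}
We work under the assumptions of Theorem \ref{thm:limit}. Put $X_0=2k/\sin(\theta/2)$. The next lemma is proved in Section \ref{sec:phase}.

\begin{lemma}\label{lem:max}
Either $X_*$ is the only maximizer of $\Psi$, or we are in regime \textup{(W)} with $\theta=\pi$, the maximizers are $2k$ and $X_*$, and $\Psi'(2k+)<0$. We have $X_*>0$, and $X_*>X_0$ if $\theta<\pi$.
\end{lemma}

Define
\begin{equation}\label{eq:G}
G(X)=2\int_{2k}^XA(y)\,\dd y\quad(X\geq2k),\qquad G(X)=2\int_X^{2k}\big(\pi-\arg(-2c+\ii y)\big)\dd y\quad(0\le X<2k).
\end{equation}
Extend $\Psi$ to $[0,\infty)$ as $\log|\ell|-G$. On $[0,2k)$ we have $|\ell|\leq\ell(2k)$ and $G>0$, so no new maximizers appear.

\begin{lemma}\label{lem:conc}
Let $U\subset(0,\infty)$ be a sufficiently small compact neighborhood of the set of maximizers. For large $n$, the measure $\lambda^n\pi_\theta$ is positive on $nU$, with mass
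\begin{equation}\label{eq:ZU}
Z_n^U=\mathfrak s\,n^{2n}e^{n\Psi(X_*)+o(n)}.
\end{equation}
Under its normalized restriction to $nU$, the variable $x/n$ converges in probability to $X_*$. For each $C$ there is $\ep>0$ such that, for large $n$,
\begin{equation}\label{eq:rest}
\int_{x\notin nU}(n+|x|)^C\big(|\lambda(x)|+C(1+|x|)\big)^n\,|\pi_\theta|(\dd x)\leq e^{-\ep n}Z_n^U .
\end{equation}
\end{lemma}
\begin{proof}
We have $\lambda(nX)=n^2\ell(X)+O(n)$. Positivity and \eqref{eq:ZU} follow from Lemma \ref{lem:max} and Proposition \ref{prop:TV}(i),(ii).

The supremum of $\Psi$ outside $U$ is smaller than $\Psi(X_*)$. Also $G(X)\geq\theta X/2-C$, since $A\to\theta/2$ at infinity. So Proposition \ref{prop:TV}(i) gives \eqref{eq:rest} for the continuous part. In regime (F) the atoms contribute at most $C^n$. In regime (W) they contribute at most $\mathfrak s\,n^{2n}e^{n\Psi(2k)-\ep n}$, by Proposition \ref{prop:TV}(iv).

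If the maximizer is unique, convergence in probability follows by shrinking $U$. Otherwise we use Proposition \ref{prop:TV}(iii), by which the density of $\lambda^n\pi_\theta$ on $nU$ is comparable to $n^{2n}e^{n\Psi(x/n)}$. We have $\Psi'(2k-)>0>\Psi'(2k+)$, so the mass near $2kn$ is $O(n^{2n}e^{n\Psi(X_*)})$. At $X_*$ the function $\Psi$ has a smooth maximum, so the mass near $X_*n$ is at least $\ep\sqrt n\,n^{2n}e^{n\Psi(X_*)}$. The second mass dominates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Expanding the operators $\VV$, we find
\begin{align}
(O_n\cdots O_11)(x)&=\sum_{\epsilon\in\{\pm1\}^B}\ \prod_{j\in B}w\big(\epsilon_j(x+\ii o_j)\big)\prod_{j\notin B}\lambda(x+\ii o_j),\qquad o_j=\sum_{l\in B,\,l>j}\epsilon_l,\label{eq:paths}\\
Q_d(x)&=\sum_{\epsilon=\pm1}w(\epsilon x)\Big((\epsilon x+\ii)^2+\tfrac14+\vs(2\ii\epsilon x-1)\Big)\lambda(x+\ii\epsilon)^{d-1}.\label{eq:Qd}
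\end{align}

\step{Step 1} Let $P$ be $\lambda^{n-1}$, $\lambda^n$, or one of the integrands in \eqref{eq:rep1} and \eqref{eq:rep2}. We claim that
\[
|P(x)|\leq C(n+|x|)^C\big(|\lambda(x)|+C(1+|x|)\big)^n\qquad\text{for all }x\in\CC.
\]
For $|x|\geq|B|+2$ this follows from \eqref{eq:paths} and \eqref{eq:Qd}, because all shifts are bounded and $|s|\leq Cn$. For smaller $|x|$ it follows from the maximum principle, because $P$ is a polynomial. By \eqref{eq:rest}, we may restrict all integrals to $nU$ and replace $Z_n$ by $Z_n^U$.

\step{Step 2} Let $x=nX$ with $X\in U$. Define $\iota_X$, $\omega_X$ and $m_X$ by \eqref{eq:iota}, with $X$ in place of $X_*$. Note that $X^2-4k^2=(1-\iota_X)\ell(X)$ and $X^2+4c^2=(1+\iota_X)\ell(X)$. For bounded integers $o$, uniformly in $X$,
\[
\frac{\lambda(x+\ii o)}{\lambda(x)}=1+\frac{\ii o\,\omega_X}n+O(n^{-2}),\qquad
\frac{w(\pm(x+\ii o))}{\lambda(x)}=\frac{1-\iota_X}2\Big(1\mp\frac{2\ii c}X\Big)+O(n^{-1}).
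\]
Since $\sum_{j\notin B}o_j=\sum_{l\in B}\epsilon_l\,l+O(1)$, the sum in \eqref{eq:paths} factorizes:
\[
\frac{O_n\cdots O_11}{\lambda^n}=\prod_{l\in B}\Big((1-\iota_X)\operatorname{Re}\big[(1-2\ii c/X)e^{\ii\omega_Xl/n}\big]\Big)+o(1)=\prod_{l\in B}m_X(l/n)+o(1).
\]
In the same way, \eqref{eq:Qd} gives
\[
\frac{Q_d}{\lambda^{d+1}}=(1-\iota_X)\operatorname{Re}\Big[\Big(1-\frac{2\ii c}X\Big)\frac{X^2+2\ii cX}{\ell(X)}e^{\ii\omega_Xd/n}\Big]+o(1)=(1-\iota_X^2)\cos\frac{\omega_Xd}n+o(1).
\]
Finally $n^2/\lambda\to1/\ell(X)$. These limits are bounded and equicontinuous in $X\in U$, so Lemma \ref{lem:conc} concludes the proof.
\end{proof}

\section{Phase diagram: Proofs of Theorems \ref{thm:phase} and \ref{thm:twist}}\label{sec:phase}
For $X>2k$ we have
\begin{equation}\label{eq:Theta}
\Psi'(X)=\frac{2X}{\ell(X)}\big(1-\Theta(X)\big),\qquad\Theta(X):=\frac{\ell(X)A(X)}X,
\end{equation}
and $\Theta\to\infty$ at infinity. The results of this section, including Lemma \ref{lem:max}, follow from the shape of $\Theta$.

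\step{Step 1: the case $c\le0$} This covers regime (F), and regime (W) with $\eta\geq0$. Let $\psi(X)=\arg(-2c+\ii X)\in(0,\pi/2]$. The function $\psi$ is nondecreasing, and the arcsine in \eqref{eq:Psi} is nonnegative and nonincreasing. So $\{A>0\}$ is a half-line, on which
\[
\frac{A'}A\geq\frac{\psi'}\psi\geq\frac{4c^2}{X(X^2+4c^2)}.
\]
For $c<0$ the last step uses $\psi\leq\tan\psi=X/(2|c|)$. Since $\ell\leq X^2+4c^2$, on this half-line
\begin{equation}\label{eq:mono}
\frac{\Theta'}\Theta=\frac{2X}\ell-\frac1X+\frac{A'}A\geq\frac X{X^2+4c^2}>0 .
\end{equation}
Elsewhere $\Theta\leq0$. Hence $\Psi$ has a unique maximizer. In regime (F) it is $2/\theta$. In regime (W) with $\theta<\pi$ we have $A=\psi-\pi/2\leq0$ on $(2k,X_0]$, so $X_*>X_0$ and $X_*$ is a simple root of $\Theta=1$. This proves Lemma \ref{lem:max} for $c\le0$. By the implicit function theorem it also proves the first assertion of Theorem \ref{thm:twist}.

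For $\eta=0$ we have $c=0$ and $k=1/\gamma$, and \eqref{eq:iota} gives
\[
\omega^2=2\gamma^2\iota(1+\iota),\qquad 1-\frac{4k^2}{X_*^2}=\frac{1-\iota}{1+\iota}.
\]
The equation $\Theta(X_*)=1$ reads $\omega/2=A(X_*)$, which is the second equation of \eqref{eq:twist}. The first equation makes $\omega$ increasing in $\iota$ and the second makes it decreasing, so the solution is unique. Theorem \ref{thm:twist} is proved.

\step{Step 2: the shape of $\Theta$ for $\theta=\pi$} In regime (W) we have $c=-\mu^{-1}\cos\alpha$ and $k=\mu^{-1}\sin\alpha$. Put $X=2Y/\mu$, and let $N(Y)$ and $D(Y)$ be the numerator and denominator in \eqref{eq:mustar}. Then
\begin{equation}\label{eq:ND}
\Psi(X)-\Psi(2k)=D(Y)-\frac{N(Y)}\mu,\qquad
\mu\Theta(X)=\widehat\Theta(Y):=\frac{N'(Y)}{D'(Y)}=\frac{2Y^2+\cos2\alpha}Y\arg(\cos\alpha+\ii Y).
\end{equation}
Moreover $\iota=e^{-D(Y_*)}$ with $Y_*=\mu X_*/2$. The function $\widehat\Theta$ does not depend on $\mu$, and $\widehat\Theta(\sin\alpha)=\alpha/\sin\alpha$. For $\alpha\leq\pi/2$, \eqref{eq:mono} shows that $\widehat\Theta'>0$ on $[\sin\alpha,\infty)$.

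Let $\alpha>\pi/2$. Put $y=Y/|\cos\alpha|$, $y_0=|\tan\alpha|$ and $\psi=\pi-\arctan y$. Then $\widehat\Theta=|\cos\alpha|\,(2y+(1-y_0^2)/y)\,\psi$. Its derivative is a smooth positive function times
\[
\Xi(y)-1+y_0^2,\qquad\text{where}\quad\Xi(y)=2y^2\,\frac{1-\zeta}{1+\zeta},\qquad\zeta=\frac y{\psi(1+y^2)}\leq\frac1\pi .
\]
We have $\zeta'/\zeta\leq(1+\zeta)/y$, and therefore
\[
\frac{\Xi'}\Xi=\frac2y-\frac{2\zeta'}{1-\zeta^2}\geq\frac2y\Big(1-\frac\zeta{1-\zeta}\Big)>0 .
\]
So $\Xi$ increases strictly from $0$ to $\infty$. The sign of $\widehat\Theta'(\sin\alpha)$ is that of
\[
\Xi(y_0)+y_0^2-1=(1+y_0^2)\,\frac{\alpha(3y_0^2-1)-y_0}{\alpha(1+y_0^2)+y_0}.
\]
The left side is strictly increasing in $y_0$, and $y_0$ decreases from $\infty$ to $0$ as $\alpha$ runs over $(\pi/2,\pi)$. So it vanishes at exactly one angle, which is $\alpha_T$. In summary:
\begin{itemize}
\item if $\alpha<\alpha_T$, then $\widehat\Theta'>0$ on $[\sin\alpha,\infty)$;
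\item if $\alpha=\alpha_T$, then $\widehat\Theta'>0$ on $(\sin\alpha,\infty)$ and $\widehat\Theta'(\sin\alpha)=0<\widehat\Theta''(\sin\alpha)$;
\item if $\alpha>\alpha_T$, then $\widehat\Theta$ first decreases strictly and then increases strictly to $\infty$.
\end{itemize}

\step{Step 3: conclusion for $\theta=\pi$} By \eqref{eq:ND}, $2k$ is the only maximizer if $\mu<\mu_*$, and it is not a maximizer if $\mu>\mu_*$. This is the first assertion of Theorem \ref{thm:phase}. The ratio $N/D$ is a weighted average of $\widehat\Theta$ over $[\sin\alpha,Y]$, and it tends to $\infty$ with $Y$.

If $\alpha\leq\alpha_T$, it follows that $\mu_*=\widehat\Theta(\sin\alpha)=\alpha/\sin\alpha$. The maximizer is unique. It is $Y_*=\sin\alpha$ for $\mu\leq\mu_*$, and the root of $\widehat\Theta=\mu$ for $\mu>\mu_*$. Since $1-\iota\asymp Y_*-\sin\alpha$ near the transition, part (1) follows from Step 2. For $\eta=0$ and $\gamma>\pi/2$ we have $\omega=2A=\pi$. Then $\omega^2=2\gamma^2\iota(1+\iota)$ gives part (3).

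If $\alpha>\alpha_T$, the infimum in \eqref{eq:mustar} is smaller than $\alpha/\sin\alpha$ and is attained at some $Y>\sin\alpha$. By \eqref{eq:Theta}, the only possible interior maximizer is the root of $\widehat\Theta=\mu$ on the increasing branch. For $\mu\geq\mu_*$ this root is therefore $Y_*$, and it increases with $\mu$. This proves part (2). Two maximizers occur only at $\mu=\mu_*$. There $\Theta(2k)=\alpha/(\mu_*\sin\alpha)>1$, so $\Psi'(2k+)<0$. This completes the proofs of Lemma \ref{lem:max} and Theorem \ref{thm:phase}.

\section{Large deviations at fixed coupling: Proof of Theorem \ref{thm:LDP}}\label{sec:LDP}
We add a second layer of occupation variables, as Enaud and Derrida \cite{ED} did for exclusion processes; see also \cite{GI}. By \eqref{eq:LL}, the law of $\tau$ is the first marginal of the probability measure $\mathcal W/Z_n$ on pairs $\tau,\tilde\tau\in\{0,1\}^n$, where
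\begin{equation}\label{eq:W}
\mathcal W(\tau,\tilde\tau)=z^{r_n}\prod_{j=1}^n\big|r_{j-1}-(\tau_j+\tilde\tau_j)s\big|^2,\qquad r_j=\sum_{l\leq j}(\tau_l+\tilde\tau_l-1).
\end{equation}
Only pairs with all $r_j\geq0$ are allowed, and $0^0=1$. Lemma \ref{lem:conc} gives the normalization
\begin{equation}\label{eq:Zfixed}
\frac1n\log\frac{Z_n}{n^{2n}}\to2\log\frac2\theta-2 .
\end{equation}
Let $\hh(y)=y\log y+(1-y)\log(1-y)$. For $\varrho,\tilde\varrho\in\mathcal P$ put $\rr(t)=\int_0^t(\varrho+\tilde\varrho-1)$ and
\[
\mathcal J(\varrho,\tilde\varrho)=\int_0^1\big(\hh(\varrho)+\hh(\tilde\varrho)-2\log\rr\big)\dd t-\rr(1)\log z+2\log\frac2\theta-2 .
\]
Here $0\log0=0$, and $\mathcal J=\infty$ unless $\rr\geq0$. For $\chi$ in the convex set of $C^1$ functions with $\chi'<0$ and $\chi(1)>\log z$, put
\[
\mathcal J_\chi(\varrho,\tilde\varrho)=\int_0^1\Big(\hh(\varrho)+\hh(\tilde\varrho)+\chi'\rr+2\log\frac{-\chi'}2\Big)\dd t-\chi(1)\rr(1)+2\log\frac2\theta .
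\]
We use the inequality
\begin{equation}\label{eq:tangent}
2\log y\leq py-2-2\log(p/2),\qquad y,p>0,
\end{equation}
which is an equality at $p=2/y$. It implies $\mathcal J=\sup_\chi\mathcal J_\chi$. Indeed, if $\rr\geq0$, take $-\chi'=2/(\rr+\delta)$ and let $\delta\downarrow0$ and $\chi(1)\downarrow\log z$. If $\rr<0$ somewhere, take $-\chi'$ large there. In particular $\mathcal J$ is convex and lower semicontinuous. We first prove the large deviation principle for the pair of profiles, with rate function $\mathcal J$.

\step{Step 1: upper bound} Fix $\chi$ and $\ep>0$. Apply \eqref{eq:tangent} with $y=(r_{j-1}+2|s|)/n$ and $p=-\chi'(j/n)$, and use $z^{r_n}\leq e^{\chi(1)r_n}$ and \eqref{eq:Zfixed}. For large $n$ and all pairs in a small neighborhood of $(\varrho,\tilde\varrho)$, we get
\[
\frac1n\log\frac{\mathcal W}{Z_n}\leq-\mathcal J_\chi(\varrho,\tilde\varrho)+\int_0^1\big(\hh(\varrho)+\hh(\tilde\varrho)\big)\dd t+\ep .
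\]
By Mogulskii's theorem \cite[Theorem 5.1.2]{DZ}, a small neighborhood contains at most $\exp\big(n\ep-n\int(\hh(\varrho)+\hh(\tilde\varrho))\big)$ pairs. Optimizing over $\chi$ and using compactness of $\mathcal P^2$ gives the upper bound.

\step{Step 2: lower bound} Let $\mathcal J(\varrho,\tilde\varrho)<\infty$. The pair with both profiles equal to $\cos^2(\theta t/2)$ has $\rr=\sin(\theta t)/\theta$ and finite $\mathcal J$. By convexity we may mix with this pair and assume that $\rr(t)\geq\ep\sin\theta t$.

Define a reference pair by $\sum_{l\leq j}\tau_l=\lfloor n\int_0^{j/n}\varrho\rfloor$ and $\sum_{l\leq j}\tilde\tau_l=\lceil n\int_0^{j/n}\tilde\varrho\rceil$. Then $|r_j-n\rr(j/n)|<1$. So all $r_j\geq0$, and $r_n=0$ when $z=0$. Each factor of the product in \eqref{eq:W} is at least $1\wedge\kappa^2$, and at least $(r_{j-1}-2|s|)_+^2$. Since $\log\sin\theta t$ is integrable,
\[
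\liminf_n\frac1n\log\frac{\mathcal W}{n^{2n}}\geq2\int_0^1\log\rr\,\dd t+\rr(1)\log z .
\]
Fix $\delta>0$ and divide $[\delta n,(1-\delta)n]$ into $M$ equal blocks. Permute the entries of each layer arbitrarily inside each block. This changes the heights in the blocks by $O(n/M)$ and leaves the other heights unchanged. For large $M$, the resulting pairs are allowed and lie in any prescribed neighborhood of $(\varrho,\tilde\varrho)$. Their weights are at least $e^{-C_{\ep,\delta}n/M}$ times the reference weight. By Stirling's formula and Jensen's inequality, their number is at least
\[
\exp\Big(-n\int_\delta^{1-\delta}\big(\hh(\varrho)+\hh(\tilde\varrho)\big)\dd t-o(n)\Big).
\]
Letting $M\to\infty$ and then $\delta\to0$ proves the lower bound.

\step{Step 3: removing the second layer} By contraction, $\varrho_n$ has rate function $\min_{\tilde\varrho}\sup_\chi\mathcal J_\chi$. The functional is concave in $\chi$. It is convex and lower semicontinuous in $\tilde\varrho$, which ranges over a compact convex set. These are the hypotheses of Fan's minimax theorem \cite{Fan}, so the minimum and the supremum may be exchanged. Integration by parts gives $\int\chi'\rr-\chi(1)\rr(1)=-\int\chi(\varrho+\tilde\varrho-1)$. Also $\min_y(\hh(y)-\chi y)=-\log(1+e^\chi)$. Therefore the rate function is
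\[
\sup_\chi\int_0^1\Big(\hh(\varrho)-\chi\varrho+\chi-\log(1+e^\chi)+2\log\frac{-\chi'}\theta\Big)\dd t .
\]
Substitute $\chi=\log\cot^2(\vartheta/2)$. Then $-\chi'=2\vartheta'/\sin\vartheta$ and $\chi-2\log(1+e^\chi)=2\log(\frac12\sin\vartheta)$. The conditions on $\chi$ become those on $\vartheta$, and the expression becomes \eqref{eq:I}. Theorem \ref{thm:LDP} is proved.

\appendix
\section{Total variation bounds for the signed measures}\label{sec:TV}
\begin{lemma}\label{lem:ode}
Fix $\beta_0<\pi$. There is $C$, depending only on $\beta_0$, such that for $x^2\in\RR$, $\kappa>0$ and $\beta\leq\beta_0$,
\[
|\varphi_x(\beta)|+|\varphi_x'(\beta)|\leq C(1+|x|+\kappa)^3\exp\int_0^\beta\sqrt{q_+} .
\]
\end{lemma}
\begin{proof}
Let $\tilde q=1+|q|$ and $\mathcal E=\varphi'^2+\tilde q\varphi^2$. By \eqref{eq:ode},
\[
\mathcal E'=2(q+\tilde q)\varphi\varphi'-2\varphi'^2\cot\beta+\tilde q'\varphi^2.
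\]
We have $2|\varphi\varphi'|\leq\mathcal E/\sqrt{\tilde q}$ and $q+\tilde q=1+2q_+$. Hence $(\log\mathcal E)'\leq2\sqrt{q_+}+C+|\tilde q'|/\tilde q$. Since $q$ is monotone, $\int|\tilde q'|/\tilde q\leq2\log\max\tilde q$. Finally $\mathcal E(0)\leq\max\tilde q\leq C(1+|x|+\kappa)^2$.
\end{proof}

\begin{proposition}\label{prop:TV}
Assume the hypotheses of Theorem \ref{thm:limit}. Let $G$ be given by \eqref{eq:G}, and let $\pi_\theta(x)$ denote the density of $\pi_\theta$ on $(0,\infty)$.
\begin{enumerate}
\item[(i)] For all $x>0$, $|\pi_\theta(x)|\leq C\mathfrak s\,(n+x)^Ce^{-nG(x/n)}$.
\item[(ii)] We have $\pi_\theta(nX)\geq\mathfrak s\,e^{-nG(X)-o(n)}$. This holds uniformly on compact subsets of $(X_0,\infty)$ if $\theta<\pi$, and of $(0,\infty)$ if $\theta=\pi$.
\item[(iii)] In regime \textup{(W)} with $\theta=\pi$, $\pi_\theta(nX)\asymp e^{-nG(X)}$ uniformly on compact subsets of $(0,\infty)$.
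\item[(iv)] In regime \textup{(W)}, for large $n$, the atoms have total variation at most $\mathfrak s\,e^{-\ep n}$. At each atom $|x|\leq Cn$ and $|\lambda|\leq n^2\ell(2k)+Cn$.
\end{enumerate}
\end{proposition}
\begin{proof}
\step{Step 1: the density of $\nu$} Let $G_\pi$ be the function $G$ for $\theta=\pi$. Comparing a unimodal sum with its integral, we get for $x>0$
\[
\partial_x\log|\Gamma(a+\ii x)|^2=-\sum_{j\geq0}\frac{2x}{(a+j)^2+x^2}=-2\arg(-2c+\ii x/n)+O(1/x).
\]
We integrate this from $2\kappa$ to $x$. By Stirling's formula, $|\Gamma(a+2\ii\kappa)/\Gamma(-2s)|^2\asymp1/n$ in regime (W); in regime (F) this ratio is a constant. The second fraction in \eqref{eq:nu} is comparable to $xe^{-2\pi(2\kappa-x)_+}$ for $x\geq1$. So for $x\geq1$,
\[
\log\nu(x)=-nG_\pi(x/n)+O(\log(n+x)),
\]
and in regime (W) the error is $O(1+|\log(x/n)|)$. For $x\leq1$, the product formula for $\Gamma$ gives $|\Gamma(a+\ii x)/\Gamma(a+\ii)|^2\leq C/x^2$, so $\nu(x)\leq C\nu(1)$. This proves (i)--(iii) for $\theta=\pi$.

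\step{Step 2: the factor $\varphi_x$} Let $\theta<\pi$, and put
\[
\Phi(X)=\int_0^{\pi-\theta}\sqrt{\big(X^2-4k^2/\cos^2(\beta/2)\big)_+}\,\dd\beta .
\]
Then $\Phi=0$ on $[0,2k]$. For $X>2k$, direct integration shows that $\Phi'(X)$ is twice the arcsine in \eqref{eq:Psi}. Hence $G=G_\pi-\Phi$. Lemma \ref{lem:ode} gives $|\varphi_x(\pi-\theta)|\leq C(n+x)^3e^{n\Phi(x/n)}$, which proves (i).

For (ii), let $x=nX$ with $X$ in a compact subset of $(X_0,\infty)$. Then $\hat q=q/n^2$ is bounded below by a positive constant on $[0,\pi-\theta]$, for large $n$. Since $(\varphi'\sin\beta)'=q\varphi\sin\beta$, the function $\varphi$ is positive and increasing there. The ratio $y=\varphi'/(n\varphi)\geq0$ satisfies
\[
y'=n(\hat q-y^2)-y\cot\beta .
\]
Fix $\delta>0$. At any point of $[\delta,\pi-\theta]$ where $y\leq\sqrt{\hat q}-\delta$, we have $y'\geq\ep\delta n-C_\delta$, while $\sqrt{\hat q}$ has a bounded derivative. So $y\geq\sqrt{\hat q}-\delta$ on $[2\delta,\pi-\theta]$ for large $n$. Integrating and letting $\delta\to0$ gives $\log\varphi_x(\pi-\theta)\geq n\Phi(X)-o(n)$. This proves (ii).

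\step{Step 3: the atoms} If $c<0$, there are no atoms for large $n$. Let $c\geq0$. At an atom, $|x|\le|a|$ and $-2|s|^2\leq\lambda\leq a^2-2|s|^2\leq2|s|^2+Cn$, and we have $2|s|^2=n^2\ell(2k)$. By log-convexity of $\Gamma$, the denominator in \eqref{eq:atoms} is at least $\Gamma(2\vs+\frac32)^2$. Hence
\[
\sum_j\nu_j\leq Cn^2\,\frac{|\Gamma(1+2s)|^2}{\Gamma(1+2\vs)^2}=Cn^2\prod_{j\geq1}\Big(1+\frac{4\kappa^2}{(j+2\vs)^2}\Big)^{-1}\leq e^{-\ep n}.
\]
For $\theta=\pi$ this is (iv). For $\theta<\pi$ our hypotheses force $c=0$. The only atom is then $x=-\ii/2$, where $q<0$, and Lemma \ref{lem:ode} gives $|\varphi_x|\leq Cn^3$.
\end{proof}

\end{document}
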